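\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[$p$-power freeness via \'etale covers]
{$p$-power freeness on threefolds via \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\red}{{\operatorname{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's base point free theorem up to a power of $p$
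for klt threefolds in characteristic $p$.
A semi-ample line bundle with no free $p$-power yields an \'etale cover with a connected fibre.
One minimal model program, run on this cover, shows that its degree divides
the holomorphic Euler characteristic of a rational surface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The gap between semi-ampleness and freeness is a question about torsion.
A semi-ample line bundle is torsion locally over the target of the contraction that it defines,
and all its large powers are free exactly when this torsion vanishes.
In the setting of the Kawamata--Shokurov base point free theorem it does vanish
in characteristic zero \cite[Theorem 3.3]{KM98},
but it need not vanish on threefolds of characteristic two or three
(see \cite[Section 1]{Tan19}).
This led Tanaka to the following notion, which permits torsion of $p$-power order and no other.

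\begin{dfn}[{\cite[Definition 1.1]{Tan19}}]
Given a proper morphism $f:X \to Z$ of noetherian $\F_p$-schemes,
an invertible sheaf $L$ on $X$ is called {\em $f$-free} if $f^*f_*L \to L$ is onto,
and {\em $p$-power $f$-free} if $L^{\otimes p^e}$ is $f$-free for some $e \in \Z_{>0}$.
We omit $f$ when $Z$ is the spectrum of a field.
\end{dfn}

Our purpose is to give a simpler proof of his main theorem \cite[Theorem 1.7]{Tan19}.
He assumes $p>5$.
The case $p=5$ costs nothing more, because Hacon and Witaszek have since established
the minimal model program in that characteristic \cite{HW22}.

\begin{thm}[Theorem \ref{t-main}]\label{intro-main}
Over a perfect field of characteristic $p>3$,
consider a klt pair $(X, \Delta)$ of dimension three
and a surjective projective morphism $f:X \to Z$ onto a quasi-projective scheme.
Suppose that $L$ is an $f$-nef Cartier divisor and that $L-(K_X+\Delta)$ is $f$-nef and $f$-big.
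If $\dim Z=0$, suppose also that $L \not\equiv 0$.
Then $p^eL$ is $f$-free for some $e \in \Z_{>0}$.
\end{thm}

Torsion of order prime to $p$ is detected by \'etale covers.
We therefore deduce Theorem \ref{intro-main} from the following statement, in which $L$ does not appear
(compare \cite{Tak03} for resolutions of klt singularities in characteristic zero).

\begin{thm}[cf.\ Theorem \ref{t-cover}]\label{intro-cover}
Over an algebraically closed field of characteristic $p>3$,
let $(X, \Delta)$ be a klt pair of dimension three and
let $X \to Y$ be a surjective projective morphism onto an affine variety of positive dimension.
Assume that $-(K_X+\Delta)$ is ample.
If $X' \to X$ is a finite \'etale cover whose fibre $X'_y$ over some closed point $y \in Y$ is connected,
then $X' \to X$ is an isomorphism.
\end{thm}

Let us describe the earlier proofs.
Tanaka uses \cite[Proposition 2.15]{GNT19}, which is proved by running three minimal model programs,
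to replace a fibre by a surface of del Pezzo type.
He must then carry $L$ to the new model as a line bundle.
For this he runs a further program and descends $L$ along each step,
using a $p$-power version of Keel's theorem.
Finally he passes from the fibres to the total space by a criterion which rests on
the relative semi-ampleness theorem of \cite{CT20} and a descent theorem of Bhatt and Scholze \cite{BS17}.

Bernasconi \cite[Theorem 1.3 and Remark 1.4]{Ber21} also descends $L$ step by step to the model of \cite{GNT19},
but lifts sections by means of Kawamata--Viehweg vanishing for log del Pezzo surfaces.
That vanishing holds for $p>5$ and fails for $p=5$ \cite{ABL22}.
For $p>5$ his method thus gives the stronger result that no power of $p$ is needed
(cf.\ \cite[Theorem 2.3]{KT26}), which we do not recover.
The vanishing theorem of Bernasconi and Koll\'ar for log Fano contractions \cite{BK23} also rests on \cite{ABL22}.

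None of these results is used to prove Theorem \ref{intro-main} here.
Besides resolution of singularities and standard facts on pairs and surfaces,
we need only the semi-ampleness of $L$ and the existence of a minimal model for one klt pair.
Both earlier proofs rely on these two theorems as well.

\subsection{Overview of the proof}

The passage from Theorem \ref{intro-cover} to Theorem \ref{intro-main}
is the classical cyclic cover construction (Proposition \ref{p-cyclic}).
To prove Theorem \ref{intro-cover},
we take a log resolution $W$ of $X$ and single out, by tie-breaking,
a smooth surface $S$ in the fibre $W_y$ (Lemma \ref{l-tie}).
A cover of $X$ of degree $d$ induces \'etale covers $W' \to W$ and $S' \to S$.
We run one minimal model program on $W'$.
On its output, $S'$ is both the whole fibre over $y$ and the reduced boundary of a plt log Fano pair,
so $S'$ is irreducible and rational (Proposition \ref{p-rational}).
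Hence
\[
1=\chi(\MO_{S'})=d\,\chi(\MO_S),
\]
and $d=1$.
The program serves only to identify the birational type of $S'$.
Neither the line bundle nor the cover has to be carried through its steps,
and this is why the descent theorems become unnecessary.

\begin{rem}
Several of the ideas have precedents.
Lemma \ref{l-tie} follows the opening of the proof of \cite[Proposition 2.15]{GNT19},
and the model in Proposition \ref{p-rational} is of the same kind as theirs,
though we reach it with one program instead of three.
The irreducibility of $S'$ is an instance of Koll\'ar--Shokurov connectedness,
known for threefolds with $p>5$ by \cite{NT20}; we prove this instance directly.
Koll\'ar \cite{Kol07} used connectedness to find geometrically irreducible subvarieties in degenerations of Fano varieties.
Xu \cite{Xu14} studied covers of a klt singularity by pulling back a plt centre,
and this method was brought to characteristic $p$ in \cite{XZ19} and \cite{CS20}.
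The comparison of Euler characteristics is the classical way to show that complex Fano manifolds are simply connected.
Our contribution is to apply these ideas to $p$-power freeness and to arrange them around a single program.
\end{rem}

The same argument gives Tanaka's birational descent theorem (Corollary \ref{c-birat}).
It also reduces his two general criteria for $p$-power freeness
to their semi-ample counterparts (Remark \ref{r-criteria}).

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item
Our terminology for pairs and their singularities is that of \cite{KM98} and \cite{Kol13}.
The boundary of a klt or plt pair is an effective $\R$-divisor.
Varieties are integral.
\item
If $W$ is a scheme over $Y$ and $y \in Y$, then $W_y$ is the fibre over $y$.
Connected schemes are non-empty.
\item
Resolutions are projective morphisms.
Log resolutions exist for quasi-projective threefolds over a perfect field \cite{CP}.
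\item
The {\em negativity lemma} \cite[Lemma 3.39]{KM98} is used in the following form.
If $\rho$ is a projective birational morphism of normal varieties and
$P$ is a $\rho$-nef $\Q$-Cartier $\Q$-divisor with $\rho_*P \leq 0$, then $P \leq 0$.
\end{enumerate}

\subsection{Results from minimal model theory}

In this subsection the base field is algebraically closed of characteristic $p>0$,
and all varieties are quasi-projective.
The assumption $p>3$ enters the paper only through the next two theorems.

\begin{thm}[Semi-ampleness]\label{t-semiample}
Assume $p>3$.
Let $(X, \Delta)$ be a three-dimensional klt pair with $\Q$-boundary, projective over a variety $Z$.
If $L$ is a Cartier divisor which is nef over $Z$ and $L-(K_X+\Delta)$ is nef and big over $Z$,
then $L$ is semi-ample over $Z$.
\end{thm}

\begin{proof}
See \cite[Theorem 1.2]{BW17} and \cite[Theorem 2.9]{GNT19} for $p>5$,
and \cite[Theorem 1.3]{HW22} for $p=5$.
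\end{proof}

\begin{thm}[Minimal models]\label{t-mmp}
Assume $p>3$.
Let $(W, \Theta)$ be a three-dimensional $\Q$-factorial klt pair with $\Q$-boundary, projective over a variety $Y$,
such that $K_W+\Theta$ is pseudo-effective over $Y$.
Then there is a finite sequence $W \dashrightarrow V$ of $(K_W+\Theta)$-divisorial contractions and flips over $Y$
such that $V$ is $\Q$-factorial and projective over $Y$, and the transform of $K_W+\Theta$ is nef over $Y$.
\end{thm}

\begin{proof}
See \cite[Theorem 2.13]{GNT19}, which builds on \cite{HX15}, \cite{Bir16} and \cite{BW17}, for $p>5$,
and \cite[Theorem 1.2]{HW22} for $p=5$.
\end{proof}

\begin{lem}\label{l-surface}
Let $(V, S+\Theta)$ be a plt pair with $\Q$-boundary and $\lfloor S+\Theta \rfloor=S$.
\begin{enumerate}
\item $S$ is regular in codimension one.
\item If $S$ is an irreducible projective surface and $-(K_V+S+\Theta)$ is ample, then $S$ is rational.
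\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is a fact about two-dimensional singularities;
see \cite[Theorem 2.31]{Kol13} or \cite[Lemma 2.5]{GNT19}.
For (2), let $T$ be the normalisation of $S$.
Adjunction \cite[Section 4.1]{Kol13} gives a klt pair $(T, \Theta_T)$ with $K_T+\Theta_T \sim_{\Q} (K_V+S+\Theta)|_T$.
A projective surface $T$ carrying a klt pair with $-(K_T+\Theta_T)$ ample
is rational \cite[Fact 3.4 and Theorem 3.5]{Tan15}.
\end{proof}

We also recall the usual perturbation of the boundary.

\begin{lem}\label{l-perturb}
Let $(X, \Delta)$ be a three-dimensional klt pair, projective over a variety $Z$,
and let $L$ be a Cartier divisor with $L-(K_X+\Delta)$ nef and big over $Z$.
Then there is a klt pair $(X, \Delta')$ with $\Q$-boundary such that $L-(K_X+\Delta')$ is ample over $Z$.
\end{lem}

\begin{proof}
Write $L-(K_X+\Delta)=A+E$ with $A$ ample over $Z$ and $E \geq 0$.
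After adding a small multiple of $E$ to $\Delta$, the divisor $L-(K_X+\Delta)$ is ample over $Z$.
The $\R$-divisors $\Delta'$ supported on $\Supp \Delta$ with $K_X+\Delta'$ $\R$-Cartier
form an affine space defined over $\Q$.
Any rational point of it close enough to $\Delta$ will do.
\end{proof}

\section{$p$-power freeness and cyclic covers}

This section shows that an \'etale cover is the only obstruction
to the $p$-power freeness of a semi-ample invertible sheaf.
Only Proposition \ref{p-cyclic} is needed in Section \ref{s-3fold}.

\subsection{The obstruction}

\begin{prop}\label{p-cyclic}
Let $f:X \xrightarrow{g} Y \xrightarrow{h} Z$ be proper morphisms of noetherian $\F_p$-schemes with $g_*\MO_X=\MO_Y$.
Let $L$ be an invertible sheaf on $X$ such that $L^{\otimes m} \simeq g^*A$
for some $m \in \Z_{>0}$ and some $h$-ample invertible sheaf $A$.
Suppose that $L$ is not $p$-power $f$-free.
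Then there are a closed point $y \in Y$, an affine open neighbourhood $Y^0$ of $y$,
and a finite \'etale cover $X' \to g^{-1}(Y^0)$ of degree $d>1$ such that $X'_y$ is geometrically connected.
\end{prop}

\begin{proof}
Write $m=p^an$ with $p \nmid n$, and set $M:=L^{\otimes p^a}$.
Suppose that $M$ is trivial over a neighbourhood of each closed point of $Y$.
Then $M_Y:=g_*M$ is invertible, $M \simeq g^*M_Y$, and $M_Y^{\otimes n} \simeq A$.
Thus $M_Y$ is $h$-ample and all large powers of $M$ are $f$-free, contrary to our assumption.

Hence there is a closed point $y$ over no neighbourhood of which $M$ is trivial.
Let $d>1$ be the least positive integer such that $M^{\otimes d}$ is trivial over some neighbourhood of $y$.
Then $d$ divides $n$, so $p \nmid d$.
Replace $Y$ by a small affine neighbourhood of $y$, fix an isomorphism $M^{\otimes d} \simeq \MO_X$,
and form the cyclic cover
\[
X':=\Spec_X \bigoplus_{i=0}^{d-1} M^{\otimes i} \longrightarrow X.
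\]
It is locally given by $t^d=u$ with $u$ a unit, so it is finite \'etale of degree $d$.

Consider the finite $\MO_{Y, y}$-algebra $C:=\bigoplus_{i=0}^{d-1} C_i$,
where $C_i:=(g_*M^{\otimes i})_y$ and in particular $C_0=\MO_{Y, y}$.
If $0<i<d$ and $s \in C_i$, then $s^d \in C_0$ is not a unit,
for otherwise $s$ would trivialise $M^{\otimes i}$ over a neighbourhood of $y$.
Therefore the non-zero $k(y)$-algebra $C/\m_yC$ is generated by nilpotent elements.
This says that the Stein factorisation of $X' \to Y$ has exactly one point over $y$, with residue field $k(y)$.
By Zariski's connectedness theorem, $X'_y$ is geometrically connected.
\end{proof}

\subsection{A fibrewise criterion}

\begin{cor}\label{c-fibre}
Let $f$, $g$, $h$ and $L^{\otimes m} \simeq g^*A$ be as in the first two sentences of Proposition \ref{p-cyclic}.
If $L|_{(X_y)_{\red}}$ is $p$-power free for every closed point $y \in Y$, then $L$ is $p$-power $f$-free.
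\end{cor}

\begin{proof}
If not, take $y$, $M$, $d$ and $X'$ as in the proof above, and set $T:=(X_y)_{\red}$.
Then $K:=H^0(T, \MO_T)$ is a field.
Some $M^{\otimes p^e}|_T$ has a non-zero section.
Its $d$-th power lies in $K^{\times}$, so it vanishes nowhere.
As $p \nmid d$, it follows that $M|_T$ is trivial.
Hence $X' \times_X T \simeq T \times_K \Spec K[t]/(t^d-c)$ for some $c \in K^{\times}$.
This scheme is not geometrically connected, a contradiction.
\end{proof}

\begin{rem}\label{r-criteria}
Let $f:X \to Z$ be a projective morphism of noetherian $\F_p$-schemes.
By \cite[Theorems 1.2 and 1.3]{Tan19}, an invertible sheaf $L$ is $p$-power $f$-free if either
\begin{enumerate}
\item its restriction to every fibre of $f$ is $p$-power free, or
\item it is $f$-nef and its restriction to the exceptional locus $\mathbb E_f(L)$ is $p$-power free over $Z$.
\end{enumerate}
Both criteria follow from Corollary \ref{c-fibre} once the corresponding criteria for semi-ampleness are granted.
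Indeed, $L$ is $f$-semi-ample by \cite[Theorem 1.1]{CT20} in case (1),
and by the relative form \cite[Proposition 2.20]{CT20} of Keel's theorem in case (2).
Let $X \to Y$ be the associated contraction and $y \in Y$ a closed point.
In case (1), $X_y$ lies in a fibre of $f$.
In case (2), $(X_y)_{\red}$ is a point or lies in $\mathbb E_f(L)$.
\end{rem}

\section{Application to threefolds}\label{s-3fold}

We first exclude the covers produced by Proposition \ref{p-cyclic}, and then deduce the main theorem.

\subsection{\'Etale covers of log Fano contractions}

In this subsection we work over an algebraically closed field of characteristic $p>3$.
The conditions in the next definition are chosen to be stable under finite \'etale pullback.
For this reason $S$ is allowed to be disconnected.

\begin{dfn}\label{d-adapted}
Let $W \xrightarrow{\mu} X \to Y$ be projective morphisms of varieties,
where $W$ is a smooth threefold, $X$ is normal, $\mu$ is birational and $Y$ is affine.
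Let $y \in Y$ be a closed point.
A quadruple $(S, B, N, R)$ of effective $\Q$-divisors on $W$ is {\em adapted to $y$} if the following hold.
\begin{enumerate}
\item[(a)] $S$ is a non-zero smooth reduced divisor contained in $W_y$,
and no component of $S$ occurs in $B$, $N$ or $R$.
\item[(b)] $S+B+N$ has simple normal crossing support, $\lfloor B \rfloor=0$, and $\mu_*N=0$.
\item[(c)] $-(K_W+S+B-N)$ is ample, and $-S \sim_{\Q} R$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l-tie}
Let $(X, \Delta)$ be a three-dimensional klt pair with $-(K_X+\Delta)$ ample,
and let $X \to Y$ be a surjective projective morphism onto an affine variety of positive dimension.
Let $y \in Y$ be a closed point and
let $\widetilde X \to X$ be a projective birational morphism from a normal variety.
Then some resolution $\mu:W \to X$ which factors through $\widetilde X$ carries a quadruple adapted to $y$,
with $S$ irreducible.
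\end{lem}

\begin{proof}
By Lemma \ref{l-perturb}, we may take $\Delta$ to be a $\Q$-divisor.
There are a resolution $\mu:W \to X$ factoring through $\widetilde X$ and effective divisors $E$ and $F$ on $W$ such that
\[
\m_y\MO_W=\MO_W(-F), \qquad -E \text{ is $\mu$-ample},
\]
and such that $E$, $F$ and $\Delta_W$ are supported on one simple normal crossing divisor,
where $K_W+\Delta_W=\mu^*(K_X+\Delta)$.
To see this, take a resolution $W_1$ of $\widetilde X$ on which the non-zero ideal $\m_y\MO_{W_1}$ is invertible.
As $W_1 \to X$ is a blow-up \cite[Ch.\ II, Theorem 7.17]{Har77},
there is a divisor $E_1 \geq 0$ with $-E_1$ ample over $X$.
Let $\nu:W \to W_1$ be a log resolution of all the divisors involved, and
put $E:=c\,\nu^*E_1+(\nu^*\nu_*H-H)$, where $H$ is an effective ample divisor on $W$ and $c \gg 0$.

For a small rational number $\delta>0$,
all coefficients of $\Delta_W+\delta E$ are less than $1$ and $-(K_W+\Delta_W+\delta E)$ is ample.
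Choose $t \in \Q_{>0}$ so that the largest coefficient of
\[
\Gamma:=\Delta_W+\delta E+tF
\]
is $1$.
Since $Y$ is affine, $\MO_W(-F)$ is globally generated, and so $-(K_W+\Gamma)$ is ample.
Pick a component $S$ of $\Gamma$ with coefficient $1$; it lies in $\Supp F=W_y$.
Decrease the other coefficients equal to $1$ slightly, keeping $-(K_W+\Gamma)$ ample.
Now write $\Gamma=S+B-N$, where $S$, $B$ and $N$ are effective and no two share a component.
Every component of $N$ has negative coefficient in $\Delta_W$, hence is $\mu$-exceptional.

Finally, take a non-zero regular function on $Y$ vanishing at $y$.
Its divisor on $W$ has the form $a(S+R)$, where $a>0$ and $R \geq 0$ does not contain $S$.
\end{proof}

\begin{prop}\label{p-rational}
In the setting of Definition \ref{d-adapted}, let $(S, B, N, R)$ be adapted to $y$.
If $W_y$ is connected, then $S$ is an irreducible rational surface.
\end{prop}

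\begin{proof}
By Bertini's theorem, there is an effective $\Q$-divisor $A \sim_{\Q} -(K_W+S+B-N)$
such that $\lfloor A \rfloor=0$, $A$ shares no component with $S+B+N$,
and $S+B+N+A$ has simple normal crossing support.
Then $(W, B+A)$ is klt and
\begin{equation}\label{e-key}
K_W+B+A \sim_{\Q} N-S \sim_{\Q} N+R \geq 0.
\end{equation}
Apply Theorem \ref{t-mmp} to $(W, B+A)$ over $Y$, and let $W \dashrightarrow V$ be the result.
We write $D_V$ for the push-forward to $V$ of a divisor $D$ on $W$.
By \eqref{e-key}, $N_V-S_V$ is nef over $Y$.
A divisor contracted by a step of the program is covered by curves which are negative against the transform of $N+R$,
so it is a component of that transform.
In particular, {\em no component of $S$ is contracted}.
Fix a common resolution $\alpha:U \to W$, $\beta:U \to V$.
We argue in four steps.

\begin{step}\label{s-N}
$N_V=0$.
\end{step}

\begin{proof}[Proof of Step \ref{s-N}]
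The divisor $P:=\beta^*(N_V-S_V)$ is nef over $Y$, hence over $X$.
Discrepancies do not decrease along the program \cite[Lemma 3.38]{KM98},
which by \eqref{e-key} means that $P \leq \alpha^*(N-S)$.
Therefore
\[
(\mu \circ \alpha)_*P \leq \mu_*(N-S)=-\mu_*S \leq 0.
\]
The negativity lemma gives $P \leq 0$, and so $N_V \leq S_V$.
These two effective divisors share no component, whence $N_V=0$.
\end{proof}

\begin{step}\label{s-plt}
The pair $(V, S_V+B_V+A_V)$ is plt and $K_V+S_V+B_V+A_V \sim_{\Q} 0$.
\end{step}

\begin{proof}[Proof of Step \ref{s-plt}]
We have $K_W+S+B+A-N=\frac{1}{r}\operatorname{div}_W(\psi)$
for some rational function $\psi$ and some $r \in \Z_{>0}$.
Pushing forward and using Step \ref{s-N}, we get $K_V+S_V+B_V+A_V=\frac{1}{r}\operatorname{div}_V(\psi)$.
Hence every divisor has the same discrepancy for $(V, S_V+B_V+A_V)$ as for $(W, S+B+A-N)$.
On $W$ the support is simple normal crossing, $S$ is smooth, and all other coefficients are less than $1$.
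Thus the only divisors of discrepancy at most $-1$ are the components of $S$ \cite[Corollary 2.31]{KM98}.
None of them is exceptional over $V$.
\end{proof}

\begin{step}\label{s-irr}
$S$ is irreducible.
\end{step}

\begin{proof}[Proof of Step \ref{s-irr}]
The fibre $V_y=\beta(\alpha^{-1}(W_y))$ is connected, because $W_y$ is connected and $\alpha$ has connected fibres.
If $V_y$ were set-theoretically larger than $S_V$,
it would contain a curve $C$ which meets $S_V$ without lying in it, so that $S_V \cdot C>0$.
But $-S_V$ is nef over $Y$ by Step \ref{s-N}.
Hence $S_V$ is the whole fibre, and it is connected.

If $S_V$ were reducible, two of its components would therefore meet.
As $V$ is $\Q$-factorial, they would meet along a curve,
contradicting Step \ref{s-plt} and Lemma \ref{l-surface}(1).
So $S_V$ is irreducible.
Since no component of $S$ was contracted, $S$ is irreducible too.
\end{proof}

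\begin{step}\label{s-rat}
$S$ is rational.
\end{step}

\begin{proof}[Proof of Step \ref{s-rat}]
Let $H$ be an ample divisor on $V$, with strict transform $H_W$ on $W$.
For a small rational number $\delta>0$ the divisor $A-\delta H_W$ is ample,
hence $\Q$-linearly equivalent to some $G \geq 0$ not containing $S$.
Then $A_V \sim_{\Q} \delta H+G_V$.
Set
\[
\Theta:=B_V+(1-\eta)A_V+\eta G_V
\]
for a small rational number $\eta>0$.
By Step \ref{s-plt}, the pair $(V, S_V+\Theta)$ is plt and $-(K_V+S_V+\Theta) \sim_{\Q} \eta\delta H$ is ample.
The surface $S_V \subset V_y$ is projective, so it is rational by Lemma \ref{l-surface}(2).
It is birational to $S$.
\end{proof}

Steps \ref{s-irr} and \ref{s-rat} together prove the proposition.
\end{proof}

Theorem \ref{intro-cover} is the case $\widetilde X=X$ of the following result.

\begin{thm}\label{t-cover}
Let $(X, \Delta)$, $\widetilde X \to X \to Y$ and $y$ satisfy the assumptions of Lemma \ref{l-tie}.
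If $\widetilde X' \to \widetilde X$ is a finite \'etale cover of degree $d$ and $\widetilde X'_y$ is connected,
then $d=1$.
\end{thm}

\begin{proof}
Take $W$ and $(S, B, N, R)$ from Lemma \ref{l-tie}, and let
\[
\pi:W':=W \times_{\widetilde X} \widetilde X' \longrightarrow W
\]
be the induced \'etale cover.
The fibres of $W \to \widetilde X$ are geometrically connected, so $W'_y$ is connected.
Each connected component of $W'$ maps onto $W$ and therefore meets $W'_y$.
Thus $W'$ is connected, and it is a smooth threefold.
Let $W' \xrightarrow{\mu'} X' \to X$ be the Stein factorisation.
Then $X'$ is normal and $\mu'$ is birational.

The pullback $(S', B', N', R')$ of $(S, B, N, R)$ is adapted to $y$ for $W' \to X' \to Y$.
Indeed, $\mu'_*N'=0$ because $X' \to X$ is finite and $\dim \mu(\Supp N) \leq 1$,
and the other conditions hold because $\pi$ is finite and \'etale.
By Proposition \ref{p-rational}, the smooth projective surface $S'$ is irreducible and rational,
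so $\chi(\MO_{S'})=1$.
On the other hand, $S' \to S$ is \'etale of degree $d$,
so Noether's formula gives $\chi(\MO_{S'})=d\,\chi(\MO_S)$.
Hence $d=1$.
\end{proof}

\subsection{Base point freeness up to $p$-power}

\begin{thm}\label{t-main}
Over a perfect field $k$ of characteristic $p>3$,
consider a klt pair $(X, \Delta)$ of dimension three
and a surjective projective morphism $f:X \to Z$ onto a quasi-projective scheme.
Suppose that $L$ is an $f$-nef Cartier divisor and that $L-(K_X+\Delta)$ is $f$-nef and $f$-big.
If $\dim Z=0$, suppose also that $L \not\equiv 0$.
Then $L$ is $p$-power $f$-free.
\end{thm}

\begin{proof}
Relative freeness can be checked after extending $k$,
and it does not change if $Z$ is replaced by the Stein factorisation of $f$.
Since $k$ is perfect, the connected components of $X \times_k \overline k$
are Galois conjugate klt threefolds, and each inherits the hypotheses over its image.
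We may thus assume that $k$ is algebraically closed and $f_*\MO_X=\MO_Z$.
By Lemma \ref{l-perturb}, we may also assume that $\Delta$ is a $\Q$-divisor and that $L-(K_X+\Delta)$ is $f$-ample.

By Theorem \ref{t-semiample}, $f$ factors into projective morphisms $X \xrightarrow{g} Y \xrightarrow{h} Z$
such that $g_*\MO_X=\MO_Y$ and $mL \sim g^*A$ for some $m \in \Z_{>0}$ and some $h$-ample Cartier divisor $A$.
We have $\dim Y>0$, since otherwise $\dim Z=0$ and $L \equiv 0$.
Moreover $-(K_X+\Delta)$ is $g$-ample, because $L \equiv_g 0$.

If $L$ were not $p$-power $f$-free, Proposition \ref{p-cyclic} would give
an affine open subset $Y^0 \subset Y$ and a finite \'etale cover of $g^{-1}(Y^0)$ of degree $d>1$
with connected fibre over a closed point of $Y^0$.
This contradicts Theorem \ref{t-cover}, applied to $g^{-1}(Y^0) \to Y^0$.
\end{proof}

Allowing $\widetilde X \neq X$ in Theorem \ref{t-cover},
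we also obtain the descent theorem proved in \cite[Theorem 4.3]{Tan19}.

\begin{cor}\label{c-birat}
Over a perfect field of characteristic $p>3$,
let $(Y, \Delta_Y)$ be a quasi-projective klt pair of dimension three, and
let $f:\widetilde X \to Y$ be a projective birational morphism from a normal variety.
If $L$ is a Cartier divisor on $\widetilde X$ with $L \equiv_f 0$,
then $p^eL \sim f^*L_Y$ for some $e \in \Z_{>0}$ and some Cartier divisor $L_Y$ on $Y$.
\end{cor}

\begin{proof}
As $f_*\MO_{\widetilde X}=\MO_Y$, an invertible sheaf which is $f$-free and $f$-numerically trivial is a pullback from $Y$.
So it suffices to show that $L$ is $p$-power $f$-free.
We may assume that the base field is algebraically closed and, by Lemma \ref{l-perturb}, that $\Delta_Y$ is a $\Q$-divisor.

Let $X \to Y$ be a small $\Q$-factorialisation, which exists by Theorem \ref{t-mmp} (cf.\ \cite[Theorem 2.14]{GNT19}).
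Lemma \ref{l-perturb}, applied to the crepant pullback of $(Y, \Delta_Y)$ and the zero divisor,
gives a klt pair $(X, \Delta)$ with $\Q$-boundary such that $-(K_X+\Delta)$ is ample over $Y$.
After replacing $\widetilde X$ by a higher model, $f$ factors through a morphism $\rho:\widetilde X \to X$.
The negativity lemma gives $L=\rho^*\rho_*L$, so $\rho_*L$ is numerically trivial over $Y$.
By Theorem \ref{t-semiample} it is semi-ample over $Y$, and hence a multiple of $L$ is a pullback from $Y$.
The assertion now follows from Proposition \ref{p-cyclic}, applied to $\widetilde X \to Y=Z$, and Theorem \ref{t-cover}.
\end{proof}

\end{document}
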